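\documentclass[prb,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Spin dependence of Anderson localization in the two-dimensional SU(2) model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional SU(2) model analytically for arbitrary spin $s$. We prove that all states are localized once the disorder $W$ exceeds a constant times $(\ln N)^{1/2}(\ln\ln N)^{1/4}$, where $N=2s+1\ge3$. At every fixed $W$, however, the infinite-time return probability vanishes as $s\to\infty$. In this limit integer and half-integer spins have the same conductivity, which is given exactly by a resistor network. The motion remains diffusive at arbitrarily strong disorder, with a diffusion constant $D$ such that $\ln(1/D)$ is of order $W^2/\sqrt{\ln W}$. The localization bound holds for all unitary hopping matrices, and in that class its threshold is optimal up to a constant factor.
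\end{abstract}
\maketitle

\section{Introduction}
In the presence of spin-orbit scattering, the symmetry class of a time-reversal invariant system depends on the parity of $2s$. Integer spins are orthogonal and are expected to localize in two dimensions. Half-integer spins are symplectic, and antilocalization allows them a metallic phase.\cite{HLN} The resulting transition has been located accurately in the SU(2) model\cite{Asada} and is still studied by field theory.\cite{Bi}

Sepehrinia\cite{Sep} extended the SU(2) model to higher spins. His numerical results indicate localization for $s=1$, and for $s=\frac32$ a transition with the exponents of $s=\frac12$. He also observed that the localization length loses its spin dependence at strong disorder, and proposed the spin dependence as a subject for analytical work.

Rigorous results say little about this dependence. A recent preprint establishes pure point spectrum at every disorder for the spinless model.\cite{OpenAI} With $N=2s+1$ components, the single-site fractional moment argument\cite{AM} requires $W\gtrsim N$, and the threshold known for Gaussian orbital models is also a power of $N$.\cite{PSSS} Orbital models become solvable at $N=\infty$ when the disorder mixes the orbitals,\cite{Wegner} whereas here all components feel the same potential. Large spin is known to produce the density of states of a tree.\cite{GJS} Operators lifted to a tree from a \emph{finite} graph are well understood,\cite{Aomoto,ABS} as are random lifts of a fixed graph.\cite{HuangXu} These results do not address transport across an infinite disordered lattice.

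Here we treat all spins at once. The parameter that emerges is the ratio of $\ln N$ to
\begin{equation}
\Phi=W^2/\sqrt{\ln W}.
\end{equation}
We prove localization for $\ln N\le c\Phi$ (Theorem~\ref{T1}), and show that no disorder confines all spins on a common length (Theorem~\ref{T2}). At infinite spin and large $W$ we prove diffusion, with $e^{-C\Phi}\le D\le e^{-c\Phi}$ (Theorem~\ref{T3}). Finally, the bound of Theorem~\ref{T1} fails for $\ln N\ge C\Phi$ when the links are random in U($N$) (Theorem~\ref{T4}). We do not prove the existence of a metal at finite spin, and we do not compute critical exponents.

The following picture guides the proofs. Spin rotation around a plaquette splits each site level into $N$ sublevels, spread over a width of about $W^{-3}$. A given energy falls inside such a band at sites a distance of about $W^2$ apart. When the sublevels are dense enough the particle tunnels between these sites, as in variable-range hopping\cite{AHL} but without a bath.

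\section{Model}
The Hamiltonian acts on $\ell^2(\Z^2;\mathbb C^N)$ by
\begin{equation}
(H\psi)(x)=\epsilon_x\psi(x)-\sum_{y\sim x}R_{xy}\psi(y),
\end{equation}
with $R_{yx}=R_{xy}^\dagger$. The $\epsilon_x$ are independent and uniform on $[-\frac W2,\frac W2]$. The $R_{xy}$ are the spin-$s$ representations of independent Haar elements of SU(2). We use the same group elements for all $s$.

Let $|x|$ be the maximum norm and $B_n(x)=\{y:|y-x|\le n\}$. We put $z=E+i\eta$ and $d_x=\epsilon_x-z$. The resolvent of $H$ is $G$, and that of its restriction to a set $\Lambda$ is $G_\Lambda$. Positive constants $c,C$ are independent of $W,N,E,\eta$ and may change from line to line. ``Large $W$'' means larger than an absolute constant, and $o(\cdot)$ refers to $W\to\infty$.

With $\|A\|_2^2=N^{-1}\tr A^\dagger A$ and $K_s(x,y)=\|G(x,y)\|_2^2$, define
\begin{align}
M_s(t)&=\E\sum_x x_1^2\,\|e^{-itH}(x,0)\|_2^2,\\
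P_s(T)&=\frac2T\int_0^\infty e^{-2t/T}\|e^{-itH}(0,0)\|_2^2\,dt,\\
\sigma_s(E,\eta)&=2\eta^2\,\E\sum_x x_1^2K_s(x,0).
\end{align}
These are the mean square displacement, the return probability, and the Kubo conductivity per spin component in units of $e^2/h$. By Parseval's identity,
\begin{align}
\overline M_s(T)&\equiv\frac2T\int_0^\infty e^{-2t/T}M_s(t)\,dt\nonumber\\
&=\frac{T}{2\pi}\int\sigma_s(E,1/T)\,dE.\label{parseval}
\end{align}

We recall two standard estimates. Since $G(x,x)^{-1}-\epsilon_x$ does not depend on $\epsilon_x$, the integral of $\im G(x,x)$ over $\epsilon_x\in\mathbb R$ is $\pi$ times the identity. Averaging over $\epsilon_x$ alone therefore gives
\begin{equation}\label{avg}
\E\tr\im G(x,x)\le\frac{\pi N}{W},\quad \E\tr\Pi_U(x,x)\le\frac{N|U|}{W},
\end{equation}
where $\Pi_U$ is the spectral projection on a set $U$. Applied to the Schur complement on $X\subset\Lambda$, this gives at real energy
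\begin{equation}\label{wegner}
\PP\big(\|1_XG_\Lambda1_X\|>u\big)\le 2N|X|/(Wu),
\end{equation}
conditionally on the links and on the potential outside $X$.

\section{Localization at Finite Spin}
Set $L=\lfloor c_0W^2/(\ln W)^{3/2}\rfloor$, with $c_0$ a small constant. Then $L\ln W$ is of order $\Phi$.

\begin{theorem}\label{T1}
Let $W$ be large and $\ln N\le c\Phi$. For any unitary link matrices independent of the potential,
\begin{equation}\label{loc}
\E\sup_t\|e^{-itH}(x,y)\|\le CNe^{-|x-y|/6L}.
\end{equation}
In particular, the spectrum is almost surely pure point and $\sup_tM_s(t)\le CL^2\ln^2(NL)$.
\end{theorem}
For $N\ge3$ the hypothesis holds when
\begin{equation}\label{threshold}
W\ge C(\ln N)^{1/2}(\ln\ln N)^{1/4}.
\end{equation}

The main step is a resonance estimate that does not involve $N$. Fix an integer $\ell\ge300$, to be specified in Sec.~\ref{sec:cond}. A site $x$ is \emph{resonant} if $|\epsilon_x-E|<\sqrt W$. It is \emph{sparse} if $B_\ell(x)$ contains at most eight resonant sites. Sparseness fails with probability $O(W^{-9/2})$.

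\begin{lemma}\label{L1}
For large $W$ and $\eta\ge0$ there is an event ``$u$ is good'', determined by $z$ and the potential in $B_\ell(u)$, with
\begin{equation}\label{bad}
\PP(u\text{ is not good})\le C(\ln W)^3/W^4.
\end{equation}
A good site is sparse, and $\|G_S\|\le W^5$ for every $S\subset B_\ell(u)$. If $u\in\Lambda$ is good and $S=\Lambda\cap B_\ell(u)$, then
\begin{equation}\label{gri}
G_\Lambda(u,\cdot)=G_S(u,\cdot)+\sum_{|v-u|=\ell+1}F_v\,G_\Lambda(v,\cdot),
\end{equation}
with matrices satisfying $\sum_v\|F_v\|\le1/W$.
\end{lemma}

\pf We use the matching polynomial and its expansion in self-avoiding paths.\cite{HL} Let $\mu(S)$ be the sum, over all sets of disjoint links in $S$, of $(-1)^{\#\text{links}}\prod d_v$, where $v$ runs over the uncovered sites. For $x\in S$,
\begin{equation}\label{match}
\mu(S)=d_x\mu(S\setminus x)-\sum_{v\in S,\,v\sim x}\mu(S\setminus\{x,v\}).
\end{equation}
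Put $\mathcal A(x,y)=\sum_\gamma R_\gamma\,\mu(S\setminus\gamma)$. The sum is over self-avoiding paths in $S$ from $x$ to $y$, and $R_\gamma$ is the ordered product of their link matrices.

In $\sum_{w\sim x}R_{xw}\mathcal A(w,y)$, consider the paths that avoid $x$ and those whose second site is $x$. By Eq.~(\ref{match}) they contribute together $d_x\mathcal A(x,y)-\mu(S)\delta_{xy}$. Every other path closes a loop with the link $xw$, so it has at least four sites. Hence
\begin{equation}\label{param}
(H_S-z)\mathcal A=\mu(S)-\mathcal B,
\end{equation}
where each block of $\mathcal B$ is a sum of boundedly many unitaries with coefficients $\mu(S\setminus\gamma)$, $|\gamma|\ge4$.

Call $u$ good if it is sparse and if, for all $S\subset B_\ell(u)$ and all paths $\gamma$ in $S$, the ratio $|\mu(S\setminus\gamma)/\mu(S)|$ is at most $W^4$ for $|\gamma|\le3$ and at most $\kappa$ for $|\gamma|\ge4$. For small $\kappa=\kappa(\ell)$ we have $\|\mathcal B/\mu(S)\|\le\frac12$, and Eq.~(\ref{param}) gives $\|G_S\|\le CW^4$.

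To estimate the probability, remove the sites $y_1,\dots,y_n$ of $\gamma$ in turn, obtaining $S=S_0\supset\dots\supset S_n$. By Eq.~(\ref{match}), $\mu(S_{i-1})/\mu(S_i)$ equals $\epsilon_{y_i}$ minus a function of the potential in $S_i$. Conditionally on that potential, its modulus is below $W\theta/2$ with probability at most $\theta$. Comparison with a product of $n$ independent uniform variables gives
\[
\PP\Big(\Big|\frac{\mu(S\setminus\gamma)}{\mu(S)}\Big|>\frac{(2/W)^n}{\theta}\Big)\le\theta\sum_{i<n}\frac{\ln^i(1/\theta)}{i!}
\]
for $0<\theta<1$. A union bound proves Eq.~(\ref{bad}), with the largest term coming from $n=4$.

Equation~(\ref{gri}) is the resolvent identity. Each $F_v$ is a unitary multiple of $G_S(u,v')$ with $|v'-u|=\ell$, or zero. By sparseness, $u$ and $v'$ are separated by 30 consecutive square shells without resonant sites. The Neumann series bounds the resolvent of this annulus, from its inner to its outer shell, by $CW^{-15}$. Applying the resolvent identity at both edges of the annulus gives $\|G_S(u,v')\|\le CW^{5}W^{-15}W^{5}$. \epf

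\noindent\textit{Proof of Theorem~\ref{T1}.} We use a finite-volume fractional moment argument,\cite{ASFH} with the very small exponent $\alpha=1/(c_1L\ln W)$. Assume $\ln N\le1/\alpha$, and let $\Lambda$ be finite and $\eta=0$. For large $W$, Eq.~(\ref{wegner}) gives
\begin{equation}\label{apriori}
\E\|1_XG_\Lambda1_X\|^{2\alpha}\le30\qquad(|X|\le9L^2),
\end{equation}
also conditionally on the potential outside $X$.

Divide the lattice into square cells of side $L$. For a cell $Q$, let $Q^+$ be the $3\times3$ block of cells centered on it, and $\partial Q^+$ the outermost sites of that block. For a cell $Q'$ outside $Q^+$, the resolvent identity gives
\begin{multline}\label{cells}
\|G_\Lambda(Q,Q')\|\le4\|G_\Lambda(Q,\partial Q^+)\|\\
\times\sum_{Q''}\|G_{\Lambda\setminus Q^+}(Q'',Q')\|,
\end{multline}
where $Q''$ runs over the 16 cells surrounding $Q^+$. The last factors do not depend on the potential in $Q^+$.

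Except with probability $Cc_0^2$, every $u$ with $B_\ell(u)\subset Q^+$ is good. In that case we can iterate Eq.~(\ref{gri}) $n=\lfloor L/(\ell+1)\rfloor$ times, so that
\[
\|G_\Lambda(Q,\partial Q^+)\|\le9L^2W^{-n}\|G_\Lambda(Q^+,Q^+)\|.
\]
On the exceptional event we use Eq.~(\ref{apriori}) and the Schwarz inequality. The average over the potential in $Q^+$ thus satisfies
\[
\E\|G_\Lambda(Q,\partial Q^+)\|^\alpha\le C\big(e^{-1/[2c_1(\ell+1)]}+c_0\big).
\]
Choose $c_0$ and $c_1$ so that this is below $e^{-2}/64$. Iteration of Eq.~(\ref{cells}) then yields, uniformly in $\Lambda$ and $E$,
\begin{equation}\label{fm}
\E\|G_\Lambda(y,x)\|^\alpha\le Ce^{-|x-y|/L}.
\end{equation}

We now pass to the eigenprojections $\Pi_\lambda$ of $H_\Lambda$. For $y\ne x$, the matrix $J(E)=\sum_{w\sim x}G_{\Lambda\setminus x}(y,w)R_{wx}$ is independent of $\epsilon_x$. It satisfies $\Pi_\lambda(y,x)=J(\lambda)\Pi_\lambda(x,x)$; we set $\|J\|=\infty$ at the eigenvalues of $H_{\Lambda\setminus x}$. Moreover $J=G_\Lambda(y,x)G_\Lambda(x,x)^{-1}$, and $G_\Lambda(x,x)^{-1}-d_x$ is a sum of at most 16 rotated blocks of $G_{\Lambda\setminus x}$. Equations~(\ref{apriori}) and (\ref{fm}) therefore give $\E\|J(E)\|^{\alpha/2}\le C\theta^{1/2}$ for $|E|\le W$, where $\theta=e^{-|x-y|/L}$. In particular $\PP(\|J(E)\|>\theta)\le C\theta^{1/3}$.

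For eigenvalues with $\|J(\lambda)\|>\theta$ we use $\|\Pi_\lambda(y,x)\|^2\le\tr\Pi_\lambda(x,x)\tr\Pi_\lambda(y,y)$. This gives
\[
\sum_\lambda\|\Pi_\lambda(y,x)\|\le N\theta+\Big[N\!\!\sum_{\|J(\lambda)\|>\theta}\!\!\tr\Pi_\lambda(x,x)\Big]^{1/2}.
\]
By Eq.~(\ref{avg}) the expectation is at most $CN\theta^{1/6}$. Fatou's lemma, as $\Lambda\uparrow\Z^2$, proves Eq.~(\ref{loc}). Pure point spectrum follows from the RAGE theorem. The bound on $M_s$ follows by splitting its sum at $|x|=CL\ln(NL)$. \epf

\section{Infinite Spin and Resistor Network}
Consider a closed walk that cannot be contracted by erasing backtracking steps. Its holonomy is a nontrivial word in the link variables. Since SU(2) contains free groups of every finite rank, the square of this word is not identically one. By analyticity, the holonomy almost surely has eigenvalues $e^{\pm i\vartheta}\ne\pm1$. Its normalized character $\sin N\vartheta/(N\sin\vartheta)$ then tends to zero, as in Ref.~\onlinecite{GJS}.

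Only contractible walks survive. They are the closed walks of the covering tree of $\Z^2$, which has coordination number four. Let $H_\infty$ be the scalar operator on this tree with hopping $-1$ and potential $\epsilon_x$ at \emph{every} lift $\tilde x$ of $x$. Almost surely,
\begin{equation}\label{limit}
\lim_{s\to\infty}\|f(H)(x,y)\|_2^2=\sum_{\tilde x}|f(H_\infty)(\tilde x,\tilde y)|^2
\end{equation}
for polynomials $f$, and hence for continuous $f$. The Combes--Thomas and propagation bounds are uniform in $s$. Thus $K_s$, $M_s$, $P_s$ and $\sigma_s$ converge at fixed $\eta>0$, $t$ or $T$, regardless of the parity of $2s$. We mark the limits by the index $\infty$.

From now on $G$ is the resolvent on the tree and $g_x=G(\tilde x,\tilde x)$. Let $\Gamma_{xy}$ be the same quantity after deletion of the neighbor $\tilde y$. The usual recursion\cite{AAT} reads
\begin{equation}\label{cavity}
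\frac1{g_x}=d_x-\sum_{w\sim x}\Gamma_{wx},\qquad\frac1{\Gamma_{xy}}=\frac1{g_x}+\Gamma_{yx}.
\end{equation}
Along a path $\tilde y_0,\dots,\tilde y_n$ in the tree,
\begin{equation}\label{product}
G(\tilde y_0,\tilde y_n)=g_{y_0}\prod_{i=1}^n\Gamma_{y_iy_{i-1}}.
\end{equation}
The nearest-neighbor element $h=h_{xy}=g_x\Gamma_{yx}=g_y\Gamma_{xy}$ obeys
\begin{equation}\label{gh}
\begin{gathered}
g_x=\Gamma_{xy}(1+h),\qquad g_xg_y=h(1+h),\\
d_xg_x=1+\sum_{y\sim x}h_{xy}.
\end{gathered}
\end{equation}

Write $\eta_x=-\im d_x$, which will sometimes depend on $x$, and define
\[
\begin{gathered}
a_{yx}=\im\Gamma_{yx},\qquad A_x=\eta_x+\sum_{y\sim x}a_{yx},\\
I_x=\im g_x=|g_x|^2A_x,\qquad m_x=I_xA_x\le1,\\
p_{xy}=a_{yx}/A_x,\quad p^0_x=\eta_x/A_x,\quad\delta_x=\min_{y\sim x}p_{xy}.
\end{gathered}
\]
The four $p_{xy}$ and $p^0_x$ sum to one. Equation~(\ref{cavity}) gives
\begin{equation}\label{imrec}
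a_{xy}=|\Gamma_{xy}|^2A_x(1-p_{xy}),
\end{equation}
and consequently
\begin{equation}\label{pp}
p_{xy}p_{yx}=\Big|\frac{h}{1+h}\Big|^2(1-p_{xy})(1-p_{yx}).
\end{equation}
Iterating Eq.~(\ref{imrec}) along a nonbacktracking walk $y_0,\dots,y_n$ with $y_0=y_n=x$, we also get
\begin{equation}\label{loop}
p_{xy_1}\ge(1-p_{xy_{n-1}})\prod_{i=1}^n|\Gamma_{y_iy_{i-1}}|^2.
\end{equation}

A current is a real function $j_{xy}=-j_{yx}$ on links, and $\dv j(x)=\sum_yj_{xy}$. It is stationary if it depends covariantly on the potential under translations. We abbreviate $j_{0e_i}$ to $j_i$, and likewise for other link variables.

\begin{proposition}\label{P1}
Assign to each link the resistance
\begin{equation}\label{res}
r_{xy}=\frac{1+2\re h_{xy}}{I_xI_y}.
\end{equation}
For all $W\ge0$ and $\eta>0$,
\begin{equation}\label{thomson}
\sigma_\infty=4\max_j\E\Big[2j_1-\sum_{i=1}^2r_ij_i^2-\frac{(\dv j(0))^2}{\eta I_0}\Big],
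\end{equation}
where $j$ runs over bounded stationary currents.
\end{proposition}

\pf Individual resistances may be negative, so we first show that the total dissipation is positive. By Eq.~(\ref{imrec}), the quantity
\begin{align*}
\tau_{xy}&=m_xp_{xy}(1-p_{xy})\\
&=|h|^2A_xA_y(1-p_{xy})(1-p_{yx})
\end{align*}
is symmetric. Equations~(\ref{gh}) and (\ref{pp}) give $r_{xy}=(1-p_{xy}-p_{yx})/\tau_{xy}$. The dissipation $\sum rj^2+\sum(\dv j)^2/\eta I$ is therefore the sum over sites of
\[
\mathcal D_x=\frac1{m_x}\Big[\sum_{y\sim x}\frac{(1-2p_{xy})j_{xy}^2}{2p_{xy}(1-p_{xy})}+\frac{(\dv j(x))^2}{p_x^0}\Big].
\]
Let $w$ maximize $p_{xw}$. Only its term can be negative, and only if $p_{xw}>\frac12$. In that case we insert the Schwarz inequality
\[
\frac{j_{xw}^2}{1-p_{xw}}\le\frac{(\dv j(x))^2}{p_x^0}+\sum_{y\ne w}\frac{j_{xy}^2}{p_{xy}}.
\]
The coefficient of $j_{xy}^2$ becomes
\[
\frac{1-p_{xy}-p_{xw}}{2p_{xy}p_{xw}(1-p_{xy})}\ge\delta_x.
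\]
In both cases $m_x\mathcal D_x\ge\delta_x\sum_{y\ne w}j_{xy}^2+(\dv j)^2/2p^0_x$. Since $j_{xw}^2\le4(\dv j)^2+4\sum_{y\ne w}j_{xy}^2$ and $\delta_x\le\frac14$,
\begin{equation}\label{coercive}
\mathcal D_x\ge\frac{\delta_x}{5m_x}\sum_{y\sim x}j_{xy}^2+\frac{(\dv j(x))^2}{4\eta I_x}.
\end{equation}

Next let $f$ be a function on $\Z^2$ of at most linear growth, lifted to the tree. Let $u_x$ be its average with the weights $\eta|G(\tilde x,\cdot)|^2/I_x$. Let $n_{yx}$ be the conditional average on the branch that begins at the neighbor $\tilde y$. By the Ward identity this branch has weight $p_{xy}$. With Eq.~(\ref{product}) we obtain
\[
u_x=p^0_xf(x)+\sum_wp_{xw}n_{wx}=p_{xy}n_{yx}+(1-p_{xy})n_{xy}.
\]
The current $j_{xy}=\tau_{xy}(n_{yx}-n_{xy})=m_xp_{xy}(n_{yx}-u_x)$ then satisfies Kirchhoff's equations
\begin{equation}\label{kirch}
r_{xy}j_{xy}=u_y-u_x,\quad\dv j(x)=\eta I_x\,[u_x-f(x)].
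\end{equation}
For $f(x)=x_1$, both $j$ and $u-f$ are bounded and stationary. Equations~(\ref{kirch}) are then the Euler--Lagrange equations of the concave functional in Eq.~(\ref{thomson}), whose maximum is therefore $\E j_1$.

Finally, Eq.~(\ref{product}) and the Ward identity give
\[
j_{xy}=\eta^2\sum|G(\tilde v,\tilde w)|^2\,[f(w)-f(v)],
\]
summed over tree paths from $\tilde v$ to $\tilde w$ that contain the step $\tilde x\to\tilde y$. Translate each path to start at the origin. Its number of steps along $e_1$ minus its number along $-e_1$ is its displacement $x_1$. Hence $2\E j_1=\eta^2\E\sum_xx_1^2K_\infty(x,0)=\sigma_\infty/2$. \epf

For $W=0$ and $|E|<2\sqrt3$, Eq.~(\ref{cavity}) gives $g=(-E+2i\sqrt{12-E^2})/(16-E^2)$ and $h=-(1+Eg)/4$. The conductivity per component is then
\begin{equation}
\sigma_\infty(E,0^+)=\frac4r=\frac{2(12-E^2)}{16-E^2}.
\end{equation}

\section{Return Probability}
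An independent potential on a tree localizes all states at strong disorder. The lifted potential never does.

\begin{theorem}\label{T2}
For every $W\ge0$, almost surely, $H_\infty$ has purely absolutely continuous spectrum and
\begin{equation}\label{escape}
\lim_{s\to\infty}\lim_{T\to\infty}P_s(T)=\lim_{T\to\infty}P_\infty(T)=0.
\end{equation}
\end{theorem}
The inner limit on the left is the inverse participation ratio $\sum_\lambda\|\Pi_\lambda(0,0)\|_2^2$ at finite spin.

We need a bound on $g_0$ that is uniform in $\eta$ and in the distant potential. Let $B=B_{100}(0)$. A \emph{local solution} consists of numbers $d_x$ ($x\in B$) in the lower half-plane and $\Gamma_{xy}$ (on links meeting $B$) in the upper half-plane that satisfy Eq.~(\ref{cavity}) for $x\in B$. It is \emph{$\Xi$-admissible} if $|d_x|\le\Xi$ throughout $B$, and $|d_x|\ge1/\Xi$ with at most one exception.

\begin{lemma}\label{L2}
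There is a constant $C_0$ such that $|g_0|\le\Xi^{C_0}$ for every $\Xi$-admissible local solution with $\Xi\ge2$.
\end{lemma}

\pf We first bound $I_0$ at fixed $\Xi$, by a count modeled on Aomoto's index argument.\cite{Aomoto} Suppose that $I_0\to\infty$ along a sequence of solutions. Pass to a subsequence on which the exceptional site is fixed, the $p_{xy}$ converge, and the $I_x$ converge in $[0,\infty]$. Let $X$ be the set where $I_x\to\infty$. A \emph{wall} is a site outside $X$ with a neighbor in $X$. In the limit, for sites $y\in B_{99}(0)$:

(a) If $y\in X$ has a neighbor $w\in X$, then $p_{yw}+p_{wy}=1$.

(b) If $y\in X$ is not exceptional, it has a neighbor in $X$.

(c) If $y$ is a wall, then $\sum_{w\in X,\,w\sim y}p_{wy}\ge1$.

For (a), Eq.~(\ref{gh}) gives $|h_{yw}|\to\infty$, and we apply Eq.~(\ref{pp}). For (b) and (c), take orthonormal vectors $\xi$ and $\xi_w$ ($w\sim y$) in $\mathbb C^5$, and set
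\begin{align*}
\psi_y&=g_y\Big(\sqrt{\eta_y}\,\xi+\sum_w\sqrt{a_{wy}}\,\xi_w\Big),\\
\psi_w&=\sqrt{a_{wy}}\,\xi_w+\Gamma_{wy}\psi_y.
\end{align*}
Equations~(\ref{cavity}), (\ref{gh}) and (\ref{imrec}) give $\|\psi_y\|^2=I_y$, $\|\psi_w\|^2=I_w$, $|\langle\xi_w,\psi_w\rangle|^2=I_w(1-p_{wy})$, and
\begin{equation}\label{wave}
\sum_{w\sim y}\psi_w=d_y\psi_y-\sqrt{\eta_y}\,\xi.
\end{equation}
This implies (b). If $y$ is a wall with $n$ neighbors in $X$, the sum of their vectors $\psi_w$ stays bounded while each norm diverges. Their limiting directions are therefore linearly dependent. The projection $\mathcal P$ on their span has rank at most $n-1$. Thus $\sum_{w\in X}(1-p_{wy})\le\sum_w\|\mathcal P\xi_w\|^2\le n-1$, which is (c).

Let $X_n=X\cap B_n(0)$ with $n\le98$, and let $\deg x$ be the number of neighbors of $x$ in $X$. At least $\sum_{X_n}\deg x/2$ links inside $X$ meet $X_n$. At least $\sum_{X_n}(4-\deg x)/4$ walls are adjacent to $X_n$. By (a) and (c), each such link or wall accounts for at least one unit of $\sum_{x\in X_{n+2}}\sum_yp_{xy}\le|X_{n+2}|$, and no term is used twice. With (b),
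\[
|X_{n+2}|\ge\sum_{x\in X_n}\Big(1+\frac{\deg x}4\Big)\ge\frac54|X_n|-\frac14.
\]
Also $|X_2|\ge2$, because the origin has either a neighbor in $X$ or four walls. Hence $|X_{100}|>(5/4)^{49}>201^2$, which is impossible. So $I_0\le\lambda(\Xi)$ for some finite $\lambda(\Xi)$.

It remains to bound the real part. Let $F(\Xi,\omega)$ be the supremum of $|g_0|$ over admissible solutions with all $\eta_x\ge\omega>0$. Freeze the $\Gamma$'s entering $B$ and replace each $d_x$ by $d_x-\zeta$. For $\im\zeta>-\omega$, the recursion has a unique solution in the upper half-plane, by contraction of the hyperbolic metric. It is given by the resolvent on the covering tree of $B$, so $g_0(\zeta)$ is analytic with positive imaginary part.

For $\zeta=iv$, $0\le v\le1$, the solution is $(\Xi+1)$-admissible. The Schwarz--Pick lemma gives $|g_0'(iv)|\le\lambda(\Xi+1)/(v+\omega)$. Since $|g_0(i)|\le1$,
\[
F(\Xi,\omega)\le1+\lambda(\Xi+1)\ln(1+1/\omega).
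\]
The constraints defining $F$ are polynomial equations and inequalities, so $F$ is semialgebraic by the Tarski--Seidenberg theorem. A positive semialgebraic function of one variable is asymptotic to a multiple of a rational power, both at zero and at infinity.\cite{BCR} Logarithmic growth is thus impossible, and $\sup_\omega F(\Xi,\omega)$ is finite. This supremum is semialgebraic and nondecreasing in $\Xi$, so it is bounded by a power of $\Xi$. \epf

\noindent\textit{Proof of Theorem~\ref{T2}.} For $W>0$ the $\epsilon_x$ are almost surely distinct. At most one site of $B_{100}(x)$ can have $|d_y|$ below half the smallest gap between the potentials there. Lemma~\ref{L2} shows that each $g_x$ is bounded in the upper half-plane. For $W=0$ this follows from the explicit formula. All spectral measures therefore have bounded densities.

Spreading on the tree does not by itself imply spreading on $\Z^2$. We have $P_\infty(T)=\pi^{-1}\int\eta K_\infty(0,0)\,dE$ with $\eta=1/T$, and $\eta K_\infty(0,0)\le I_0$. By dominated convergence it suffices to show that $\eta K_\infty(0,0)\to0$ for almost every $E$.

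For almost every $E$, all $g_x$ and $\Gamma_{xy}$ have finite nonzero limits as $\eta\to0$. If $I_0\to0$ we are done. Otherwise Eq.~(\ref{imrec}) makes every limiting $a_{xy}$ positive, since nonbacktracking walks connect any two directed links. Then each $r_{xy}$ stays bounded and each $\delta_x$ stays away from zero.

Take $f$ in Eq.~(\ref{kirch}) to be the indicator of the origin. Then $u_x=\eta K_\infty(x,0)/I_x\in[0,1]$ and $\sum_xI_xu_x=I_0$. Summation by parts gives $\sum_x\mathcal D_x=\eta I_0(1-u_0)\to0$. By Eq.~(\ref{coercive}) every $j_{xy}$ tends to zero, and so does every difference $u_x-u_0$. If $u_0$ had a positive limit point, $\sum_xI_x(E+i0)$ would be finite and positive. But the sum of a nonnegative stationary field is almost surely zero or infinite. By Fubini's theorem, $P_\infty(T)\to0$ almost surely.

Finally, $P_s(T)$ is the integral of $4/[4+T^2(\lambda-\lambda')^2]$ against the positive measure $N^{-1}\tr\Pi_{d\lambda}(0,0)\Pi_{d\lambda'}(0,0)$. It is therefore nonincreasing in $T$, and $\limsup_sP_s(\infty)\le P_\infty(T)$ for every $T$. \epf

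\section{Conductivity at Strong Disorder}\label{sec:cond}
\begin{theorem}\label{T3}
For large $W$, $|E|\le\frac W2-1$ and $0<\eta\le e^{-\Phi}$,
\begin{equation}\label{mott}
e^{-C\Phi}\le\sigma_\infty(E,\eta)\le e^{-c\Phi}.
\end{equation}
The upper bound holds at all energies. For all $T\ge e^{\Phi}$,
\begin{equation}\label{diffusion}
e^{-C\Phi}\,T\le\overline M_\infty(T)\le e^{-c\Phi}\,T.
\end{equation}
\end{theorem}

For $|E|>W$, the identity $[x_1,G]=G[H,x_1]G$ gives $\sigma_\infty\le8\eta^2(|E|-\frac W2-4)^{-4}$. So we may assume $|E|\le W$, and Eq.~(\ref{diffusion}) will follow from Eq.~(\ref{parseval}).

Call a site $x$ \emph{clean} if $B_k(x)$ contains no resonant site, where $k=\lceil2C_0\rceil+105$. We now fix $b=10(2k+1)$ and $\ell=3b$.

\begin{lemma}\label{L3}
If $x$ is clean, then $1/2W\le|g_x|\le1$ and $\delta_x\ge W^{-C}$. If $x$ and $y$ are clean neighbors, then $I_y\ge W^{-C}I_x$ and $r_{xy}\le3/(I_xI_y)$.
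\end{lemma}

\pf For the moment allow any $\eta\in(0,W]$. Lemma~\ref{L2} gives $|g|\le(3W)^{C_0}$ on $B_{k-100}(x)$. By Eq.~(\ref{gh}), $|h_{vw}|\le1+|g_vg_w|^{1/2}$, and so
\[
\max_{B_{n-1}(x)}|g|\le\Big(5+4\max_{B_n(x)}|g|\Big)\Big/\sqrt W.
\]
Iteration gives $|g|\le6/\sqrt W$ on $B_3(x)$. On each link of this box, $g_vg_w=h(1+h)$ forces either $|h|\le72/W$ or $|1+h|\le72/W$. The first alternative holds at $\eta=W$, hence for all $\eta$ by continuity. Thus $|\Gamma|\le1$ on these links.

For $\eta\le1$, Eq.~(\ref{cavity}) now shows that $|g_x|$ and the $|\Gamma|$'s inside $B_1(x)$ are at least $1/2W$. Apply Eq.~(\ref{loop}) to the two plaquettes containing a link $xy$. They return to $x$ through different links, one of which has $p\le\frac12$. Hence $p_{xy}\ge\frac12(2W)^{-8}$. The last two claims follow from $I_y\ge|g_y|^2a_{xy}$ and Eqs.~(\ref{imrec}) and (\ref{res}). \epf

\noindent\textit{Proof of the upper bound.} Call $x$ \emph{insulating} if it is clean and all sites of $B_L(x)$ are good. Take the norm $\|\cdot\|_2$ of the whole row in Eq.~(\ref{gri}), use the Ward identity, and let $s\to\infty$. For a good site $u$ this gives
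\[
\sqrt{I_u}\le W^5\sqrt\eta+W^{-1}\max_{|v-u|=\ell+1}\sqrt{I_v}.
\]
Good sites have $|d_u|\ge W^{-5}$. So for insulating $x$, Lemma~\ref{L2} gives $I_v\le W^C$ on $B_{L-100}(x)$. Iterating, we find $I_x\le W^C(\eta+W^{-cL})$. Since $m_x=I_x^2/|g_x|^2$, Lemma~\ref{L3} yields
\begin{equation}\label{insul}
5m_x/\delta_x\le e^{-c\Phi}.
\end{equation}

We short-circuit all other sites. Mark a cell of side $L$ if a site that is not good lies within distance $2L$ of it. The marks have probability at most $Cc_0^2$ and a bounded range of dependence. Near a sparse site, the sites that are not clean are covered by eight squares of side $2k+1$. A connected component of noninsulating sites therefore either has diameter below $2b$ or meets only marked cells. For small $c_0$, the Peierls argument shows that its diameter has an exponential tail on the scale $L$.

Let $\theta(x)$ be the smallest first coordinate in the component of $x$, with $\theta(x)=x_1$ at insulating sites. Then $\chi=\theta-x_1$ is stationary and $\E\chi^4\le CL^4$. The gradient of $\theta$ vanishes except on links with an insulating end. For every stationary current,
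\[
\E j_1=\E\sum_ij_i\nabla_i\theta+\E\,\chi\dv j.
\]
Insert this in Eq.~(\ref{thomson}), use Eqs.~(\ref{coercive}) and (\ref{insul}), and complete the squares:
\[
\sigma_\infty\le4e^{-c\Phi}\,\E|\nabla\theta|^2+16\,\eta\,\E I_0\chi^2.
\]
We have $\eta I_0\le1$, and $\E I_0\le1$ by Eq.~(\ref{avg}). The Schwarz inequality bounds the last term by $CL^2\sqrt\eta$. This proves the upper bound. \epf

For the lower bound we need sites where $I_x$ is large whatever the distant potential may be. By the sublattice symmetry $(\epsilon,E)\to(-\epsilon,-E)$ we may take $1-\frac W2\le E\le0$. Write $\varepsilon_y=\epsilon_y-E$. For a site $x$, let $v_1=x+e_1$, $v_2=x+e_1+e_2$, $v_3=x+e_2$, and
\[
\Delta=\frac1{\varepsilon_{v_1}\varepsilon_{v_2}\varepsilon_{v_3}},\qquad
\Sigma_w=\frac1{\varepsilon_w}+\sum_{v\sim w,\,v\ne x}\frac1{\varepsilon_w^2\varepsilon_v}.
\]
We call $x$ a \emph{seed} if

(i) $W^{1/2}\le\varepsilon_{v_i}\le W^{2/3}$ for $i=1,2,3$;

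(ii) $|\varepsilon_y|\ge W^{5/6}$ at all other $y\ne x$ in $B_\ell(x)$;

(iii) $|\varepsilon_x-\sum_{w\sim x}\Sigma_w|\le\Delta/2$.

\noindent Condition (ii) has probability $1-o(1)$, and (iii) has conditional probability $\Delta/W$. Integration over (i) gives
\begin{equation}\label{seedprob}
\PP(x\text{ is a seed})\ge c(\ln W)^3/W^4,
\end{equation}
which matches Eq.~(\ref{bad}).

\begin{lemma}\label{L4}
If $x$ is a seed and $\eta\le e^{-\Phi}$, then $I_y\ge W^{-C}$ on the annulus $k<|y-x|\le b$.
\end{lemma}

\pf The annulus is clean, so the $\Gamma$'s entering $B_{k+1}(x)$ have modulus at most one. Absorb them in the boundary values of $d$, and work on the covering tree of this box. Replace $d_x$ by $d_x-i\omega$ with $\omega\ge0$. We show by continuity that
\begin{equation}\label{boot}
\max_wp_{xw}\le2/3
\end{equation}
for all $\omega$. It holds for large $\omega$, because $a_{wx}\le1/\eta$ and $A_x\ge\omega$.

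Assume Eq.~(\ref{boot}) and put $\phi=G(\tilde x,\cdot)/g_x$. By Eq.~(\ref{loop}), $|\phi|\le\sqrt2$ on all lifts of $x$. Let $\rho$ be the value of $\phi$ after one turn around the plaquette $xv_1v_2v_3$. It is the same for both orientations, since $G$ is symmetric. After $n$ turns the value is $\rho^n$, so square summability gives $|\rho|<1$.

For $\tilde w$ adjacent to a lift of $x$, expand $\phi(\tilde w)$ in walks stopped at the first lift of $x$ they reach. Each preceding visit to a site $y$ carries the factor $1/d_y$, and the number of visits is odd. The terms are as follows.
Walks with one or three visits that return to the adjacent lift give $\Sigma_w+o(\Delta)$. The chosen plaquette gives $\Delta+o(\Delta)$. The other plaquettes give $O(W^{-13/6})$, and all longer walks together give $O(W^{-5/2})$. The last two contributions are $o(\Delta)$, because $\Delta\ge W^{-2}$. Thus
\begin{equation}\label{seedG}
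\Gamma_{wx}=\Sigma_w+\Delta\rho\,1_{\{v_1,v_3\}}(w)+o(\Delta).
\end{equation}
Put $\zeta=(d_x-i\omega-\sum_w\Sigma_w)/\Delta$, so that $|\re\zeta|\le\frac12$. The equations for $\phi$ at $\tilde x$ and at the next lift along the plaquette become
\begin{equation}\label{seedeq}
\frac1{\Delta g_x}=\zeta-2\rho+o(1),\quad\zeta\rho=1+\rho^2+o(1).
\end{equation}

If $\omega\ge10\Delta$, Eq.~(\ref{seedG}) and $A_x\ge\omega$ give $p_{xw}\le\frac15$. Otherwise $|\zeta|\le11$, so $|\rho|\ge\frac1{13}$ and $\rho+1/\rho=\zeta+o(1)$. Writing $\rho=|\rho|e^{i\varphi}$, we find $|\cos\varphi|\le\frac14+o(1)$ and
\[
A_x=-\im\frac1{g_x}=\Delta\big(|\rho|+|\rho|^{-1}\big)\sin\varphi+o(\Delta).
\]
Positivity of $A_x$ forces $\sin\varphi\ge0.9$. Equation~(\ref{seedG}) then gives
\[
p_{xw}\le\frac{|\rho|^2}{1+|\rho|^2}+o(1)\le0.6.
\]
So Eq.~(\ref{boot}) always implies a strictly better bound, and it persists down to $\omega=0$. There $A_x\ge\Delta$ and $|1/g_x|\le14\Delta$, which gives $I_x\ge1$.

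Let $\iota_n$ be the maximum of $\sqrt I$ on the shells of radii $n$ and $n+1$ around $x$. Equation~(\ref{wave}), applied at the outward neighbor of a site on shell $n$, gives $\iota_n\le3W\iota_{n+1}+\sqrt\eta$. Hence $\iota_{k+1}\ge W^{-C}$. Lemma~\ref{L3} extends the bound to the whole annulus. \epf

\noindent\textit{Proof of the lower bound.} Divide the lattice into tiles of side $b$, and group them into square blocks of side about $C_1L$. A block is \emph{open} if it contains a seed and all its sites are sparse. Seeds more than $2\ell$ apart occur independently. By Eq.~(\ref{seedprob}), a block is open with probability arbitrarily close to one if $C_1$, and then $W$, is large.

Eight resonant sites obstruct fewer than $b$ rows or columns. In open blocks, therefore, every tile has a clean row and a clean column, and every two adjacent tiles are crossed by a common clean line. The clean rows and columns of the tiles form a connected skeleton in each open block, and the skeletons of adjacent open blocks are joined. Each skeleton site is connected to the annulus of a seed by a clean path of length at most $CL$. Lemmas~\ref{L3} and \ref{L4} give
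\[
r_{xy}\le W^{CL}\le e^{C\Phi}
\]
on every link between skeleton sites.

We use two facts from percolation theory. A site field with bounded range of dependence and density close enough to one dominates supercritical independent site percolation.\cite{LSS} In the latter, with probability tending to one, the number of disjoint left-right crossings of a large square is at least a constant times its side.\cite{Kesten}

A large square of $n\times n$ lattice sites thus has, with probability at least $\frac12$, at least $cn/L$ disjoint skeleton crossings. Send unit current along each, sum this construction over all translations, and divide by $n^2$. The result is a stationary current on the skeleton with $|j|\le1$, $\E j_1\ge c/L$ and $\E(\dv j)^2\le C/n$. Insert $\beta j$ in Eq.~(\ref{thomson}) and let $n\to\infty$ at fixed $\eta$, where $1/I_0$ is bounded. This gives $\sigma_\infty\ge c\beta/L-e^{C\Phi}\beta^2$. Optimizing over $\beta$ completes the proof of Theorem~\ref{T3}. \epf

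\section{Optimality of the Threshold}
Theorem~\ref{T1} used only the unitarity of the links. At this level of generality its range cannot be enlarged, apart from the constant.

\begin{theorem}\label{T4}
Let the links be independent Haar elements of {\rm U($N$)}. If $W$ is large and $\ln N\ge C\Phi$, the mean square displacement satisfies $\sup_tM(t)\ge N^{1/80}$. In particular Eq.~(\ref{loc}) fails.
\end{theorem}

\pf By asymptotic freeness,\cite{CS} the limit $N\to\infty$ is again described by $H_\infty$. We obtain a rate from the polynomial method.\cite{CGTV} Let $\Psi_N$ be a fixed linear combination of expected normalized traces of words of length at most $q$, with $|\Psi_N|\le1$ for all $N$. We claim that
\begin{equation}\label{rate}
|\Psi_N-\Psi_\infty|\le Cq^8/N.
\end{equation}
For $N>q$, the Weingarten formula\cite{CS} gives $\Psi_N=F(1/N)/Z(1/N)$, where $Z(v)=\prod_{i=1}^q(1-i^2v^2)^q$. Here $F$ is a Laurent polynomial of degree at most $n=4q^2$, and it has no negative powers because $\Psi_N$ is bounded. On $[0,v_0]$ with $v_0=1/2n^2$, we have $|F|\le1$ at the points $1/N$, whose spacing is at most $v_0^2$. Markov's inequality $\max|F'|\le(2n^2/v_0)\max|F|$ then gives $\max|F|\le2$ and $\max|F'|\le8n^4$. Since $1-Z(1/N)\le q^4/N^2$, Eq.~(\ref{rate}) follows for $N\ge2n^2$. For smaller $N$ it is trivial.

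Take $T=N^{1/40}$. By Eq.~(\ref{diffusion}), $\overline M_\infty(T)\ge3\sqrt T$. Since $M_\infty(t)\le4t^2$, there is a time $t\le T^2$ with $M_\infty(t)\ge2\sqrt T$. Replace $e^{-itH}$ by its Taylor polynomial of degree $q=\lceil T^3\rceil$. In every dimension, including the limit, this changes $\sqrt{M(t)}$ by at most $\sum_{i>q}i(Wt)^i/i!\le1$. The modified $M(t)$ is at most $9T^4$ and involves words of length at most $2q$. By Eq.~(\ref{rate}) it differs from its limit by at most $CT^{28}/N\le1$. Hence $M(t)\ge\sqrt T$. Equation~(\ref{loc}) would instead bound $M(t)$ by a power of $\ln N$. \epf

\section{Summary and future work}
The SU(2) model is localized at all energies, for any spin, when $W$ exceeds the threshold (\ref{threshold}). The loss of spin dependence at strong disorder, seen in Ref.~\onlinecite{Sep} for $s\le\frac32$, is nevertheless not uniform in $s$. At every disorder the return probability vanishes as the spin grows, and the infinite-spin model has no localized phase. At large $W$ it is diffusive, and the same quantity $\Phi$ governs its diffusion constant and the localization threshold. These statements are compatible with localization at each finite integer spin, on a length that diverges with $s$.

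The usual criterion $N\sigma_\infty\sim1$, combined with Eq.~(\ref{mott}), suggests that Eq.~(\ref{threshold}) gives the true order of the critical disorder for half-integer spins. We leave this as a conjecture. A first step would be an analogue of Eq.~(\ref{rate}) for SU(2). It also remains to prove that $\sigma_\infty$ is positive at intermediate disorder, where Theorem~\ref{T2} establishes escape but gives no rate.

\end{document}
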